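# Vector rogue waves in repulsive atomic mixtures: a controlled reduction, a sharp existence criterion and finite population fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogue waves can form in fully repulsive Bose mixtures because the majority atoms mediate an attraction among the minority ones. The reduction that explains this is static, carries no error estimate, and needs smaller minority fractions than experiments use. Here we derive a time-dependent reduction for any number of majority and minority components at finite population, and we prove an error bound for it in one dimension. The bound has two consequences for the full, non-integrable Gross–Pitaevskii system. First, a repulsive mixture at rest supports rogue waves of every order, for suitable populations, if and only if its interaction matrix has a negative eigenvalue. Second, when the scattering lengths are nearly equal and the minorities obey a linear locking condition, the mixture follows a closed-form vector Peregrine soliton at any minority fraction $f\ne1/2$. Its central amplification is $|3-4f|$, and the minorities exceed twice their background amplitude exactly when $f<1/4$. For four rubidium settings the reduction gives the exact modulational growth rate to within 0.3%, where the earlier one is off by up to 45%.

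## Introduction

Rogue waves (RWs) rise out of a nearly uniform background, exceed twice its amplitude, and disappear again. Their standard models are the Peregrine soliton (PS) of the focusing nonlinear Schrödinger (NLS) equation [1] and its higher-order relatives [2–4].

In Bose–Einstein condensates, focusing can be obtained from repulsive interactions alone, because a dilute component in an immiscible bath attracts itself [5,6]. This mechanism produced a PS in a binary mixture [7]. Bougas *et al.* [8] then observed vector RWs in three-component $^{87}$Rb; see Ref. [9] for a review. They also reduced an $\mathcal N$-component mixture with $k$ majority species to $\mathcal N-k$ coupled NLS equations, by applying the Thomas–Fermi approximation to the stationary equations. They find that this model dictates miscibility only for minority fractions up to about 5%, below the 10–15% of their experiment, and that it breaks down once the peaks become comparable to the majority density.

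Several results go further in special cases. For two components there is a formal weak-depletion correction [10]. There is also a formal mapping to the Landau–Lifshitz equation at nearly equal couplings [11,12], recently used to realize magnetic multi-solitons [13]. Magnetic RWs are known [14]. So are exact vector RWs of the integrable Manakov system, which in the repulsive case require counterflow [15], and proportional Peregrine profiles of coupled equations with attractive interactions [16]. Rigorous limits connect the Zakharov and Landau–Lifshitz equations to the NLS equation [17,18], and coupled NLS systems to fluid equations [19]. We know of no proof that the full repulsive equations produce a RW from a background at rest.

In this work we improve the theory of Ref. [8] in three ways. Theorem 1 gives a dynamical reduction at finite population, with an error bound. Theorem 2 identifies exactly which repulsive mixtures support RWs. Theorem 3 gives the vector PS when the minorities are not dilute. All results are analytical and concern the lossless one-dimensional mean-field equations.

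## Results

**Multicomponent modeling.** With $\hbar$ and the atomic mass set to one, the Gross–Pitaevskii equations read

$$
i\partial_t\Psi_j=\Big[-\tfrac12\partial_x^2+V(x)+\sum_{l=1}^{\mathcal N}g_{jl}n_l\Big]\Psi_j,\qquad n_l=|\Psi_l|^2,\quad x\in\mathbb R. \tag{1}
$$

The matrix $g$ is symmetric and repulsive, meaning $g_{jl}\ge0$ and $g_{jj}>0$. The potential $V$ is a smooth localized well, or zero. We consider bounded solutions for which $\partial_x\Psi$ lies in every Sobolev space and the densities differ from constants by $L^2$ functions.

Choose $k$ majority components, indexed by $a$, whose block $g_{\rm M}$ is positive definite. The minority components are indexed by $m$. Define

$$
q=g_{\rm M}^{-1}g_{\rm Mm},\qquad G=g_{\rm m}-g_{\rm mM}\,g_{\rm M}^{-1}g_{\rm Mm}. \tag{2}
$$

The matrix $G$ is the effective interaction of Ref. [8]. For every real vector $n$,

$$
n\cdot gn=(n_{\rm M}+qn_{\rm m})\cdot g_{\rm M}(n_{\rm M}+qn_{\rm m})+n_{\rm m}\cdot Gn_{\rm m}. \tag{3}
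$$

The combinations $n_{\rm M}+qn_{\rm m}$ are therefore the stiff degrees of freedom. We freeze only these, and keep the kinetic energy of the majority.

**Reduction scheme at finite population.** Let $n_*$ and $fn_*$, with $0<f\le1$, be the density scales of the majority and the minority. Let $\gamma>0$ be the scale of $G$. We measure length in units of $\ell=(\gamma fn_*)^{-1/2}$ and time in units of $\ell^2$, and set

$$
s=\sqrt f,\qquad \varepsilon^2=\frac{f\gamma}{\|g_{\rm M}\|},\qquad \hat G=\frac G\gamma,\qquad \Gamma=\frac{g_{\rm M}}{\|g_{\rm M}\|}.
$$

The small parameter is $\varepsilon$, and $f$ need not be small. In the experiments of Ref. [8], $\varepsilon^2\lesssim0.015$.

Let $\sqrt{n_*}\varphi_a(x)>0$ be a stationary state of the majority alone, with chemical potentials $\mu_a$. In this state the minorities feel the potentials $W_m=\ell^2[V+n_*(g_{\rm mM}\varphi^2)_m-\mu_m]$, where $\mu_m$ is chosen so that $W_m$ vanishes at infinity. After removing the phases due to the $\mu_j$, we write

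$$
\Psi_a=\sqrt{n_*\rho_a}\,e^{is\theta_a},\qquad 
\Psi_m=\sqrt{fn_*}\,u_m\,e^{is(q^{T}\theta)_m},\qquad
\rho=\varphi^2+sr-fqy, \tag{4}
$$

with $y_m=|u_m|^2$ and $v=\theta_x$. This is an exact change of variables as long as all $\rho_a>0$.

The reduced model describes a field $w\approx u$, with $r=0$:

$$
i\partial_tw_m=\frac{\delta H_{\rm red}}{\delta w_m^*}, \tag{5}
$$

$$
H_{\rm red}=\int\Big\{\tfrac12|w_x|^2+W\cdot y+\tfrac12y\cdot\hat Gy
+f\sum_a\frac{\varphi_a^4}{8\rho_a}\Big[\partial_x\frac{(qy)_a}{\varphi_a^2}\Big]^2
-\frac f2\,(qj)\cdot K^{-1}(qj)\Big\}dx .
$$

Here

$$
y_m=|w_m|^2,\quad j_m={\rm Im}(w_m^*\partial_xw_m),\quad \rho=\varphi^2-fqy,\quad K={\rm diag}\,\rho+fq\,({\rm diag}\,y)\,q^T .
$$

The first three terms are the model of Ref. [8], whose effective potential is the Thomas–Fermi limit of $W$. The fourth is the quantum pressure of the depleted majority. For two components at weak depletion it gives the correction of Ref. [10]. The fifth accounts for the backflow of the majority, $v^0=-sK^{-1}qj$.

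Fix $T>0$. We call a smooth function $L$ *localized* if

$$
|\partial_x^i\partial_t^lL|\le C_{il}(1+|x|)^{-2-i}\qquad\text{for all } i,l\ge0 \text{ and } |t|\le T+1 .
$$

We assume that $W$ and $\varphi-\varphi^\infty$ are localized, with $\varphi^\infty$ constant and each $\varphi_a$ bounded away from zero.

A profile $w$ is *admissible* if $\rho_a\ge\rho_{\min}>0$ and $w_m-w_m^\infty e^{-i(\hat Gy^\infty)_mt}$ is localized. Here $w^\infty$ is constant and $y^\infty_m=|w_m^\infty|^2$. Nonzero backgrounds and nodes of $w$ are both allowed. The *defect* of $w$ is

$$
d=\sup_{|t|\le T}\|iw_t-\delta H_{\rm red}/\delta w^*\|_{H^1},
$$

which vanishes for solutions of Eq. (5).

**Theorem 1.** *Let $w$ be admissible. Put $\sigma=s\varepsilon^2$ if $w$ and $\varphi$ are even in $x$, and $\sigma=s\varepsilon$ otherwise. There are fields $\tilde r,\tilde v$, constructed from $w$, with the following property. Take initial data at $t=-T$ that differ from $(\tilde r,\tilde v,w)$ by functions in every Sobolev space, and let $\eta$ be the initial value of*

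$$
X=\|u-w\|_{H^1}+\|v-\tilde v\|_2+\|(r-\tilde r)_x\|_2+\varepsilon^{-1}\|r-\tilde r\|_2 . \tag{6}
$$

*If $\varepsilon+d+\eta\le\eta_0$, then the solution of Eq. (1) exists on $[-T,T]$ and satisfies*

$$
\sup_{|t|\le T}\big(\|u-w\|_{H^1}+\|r\|_{H^1}\big)\le C(\sigma+d+\eta). \tag{7}
$$

*The constants $\eta_0>0$ and $C$ depend on $T$, on the bounds assumed for $w,\varphi,W$, and on bounds for $q,\hat G,\Gamma^{-1}$. They do not otherwise depend on $f$ or $\varepsilon$.*

The $H^1$ norm controls the maximum, so Eq. (7) also holds pointwise, including at a RW peak.

An admissible solution of the model of Ref. [8] has $d=O(f)$. At fixed $g$, Theorem 1 therefore justifies that model with error $O(f)$. An even admissible solution of Eq. (5), with prepared data, has error $O(f^{3/2}\gamma/\|g_{\rm M}\|)$. This is of higher order in $f$, and it also tends to zero at fixed $f$ when the effective interactions are weak.

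**Existence of RWs.** We use the following published facts [2–4]. For each $\nu\ge1$, the equation $i\psi_t+\frac12\psi_{xx}+|\psi|^2\psi=0$ has a solution

$$
\psi_\nu=e^{it}(1+N_\nu/D_\nu)
$$

that is even in $x$ and has $|\psi_\nu(0,0)|=2\nu+1$. Here $N_\nu$ and $D_\nu>0$ are polynomials. The top-degree part of $D_\nu$ is $(x^2+t^2)^{\nu(\nu+1)/2}$, and $N_\nu$ has lower degree (Ref. [3], Secs. 3.3 and 3.5). The PS is $\psi_1$.

From now on $V=0$. Let $\mathcal I$ be a nonempty set of components, with weights $c_m>0$ summing to one, and let $\lambda>0$. Consider uniform backgrounds $\bar n_j\ge0$ with $\bar n_m=c_mn_{\mathcal I}>0$ on $\mathcal I$. Put $\ell=(\lambda n_{\mathcal I})^{-1/2}$ and

$$
\mathcal Q(t)=\frac{\ell}{n_{\mathcal I}}\int\sum_{j=1}^{\mathcal N}\big[|\partial_x\Psi_j|^2+\lambda(n_j-\bar n_j)^2\big]dx . \tag{8}
$$

This measures the distance of the whole mixture from rest, in the energy units of the wave.

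We say that $g$ *supports RWs of order $\nu$* if $\mathcal I,c,\lambda$ can be fixed so that the following holds. For every $\eta>0$ there are a background, a time $T$ and a solution of Eq. (1) with

$$
\mathcal Q(\pm\ell^2T)\le\eta,\qquad
\sup_{m\in\mathcal I,\;x\in\mathbb R,\;|t|\le T}\left|\frac{|\Psi_m(\ell x,\ell^2t)|}{\sqrt{\bar n_m}}-|\psi_\nu(x,t)|\right|\le\eta . \tag{9}
$$

The mixture thus starts almost at rest, builds a peak of nearly $2\nu+1$ times the background in each component of $\mathcal I$, and returns almost to rest.

**Theorem 2.** *A repulsive matrix $g$ with a negative eigenvalue supports RWs of every order. One without a negative eigenvalue supports none.*

*More precisely, suppose that for some choice of majority components there are minority weights satisfying the locking condition*

$$
c_m\ge0,\qquad\sum_mc_m=1,\qquad (Gc)_m=-\lambda<0\quad\text{whenever }c_m>0 . \tag{10}
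$$

*Then RWs of every order occur with $\mathcal I=\{m:c_m>0\}$. Such a choice exists whenever $g$ has a negative eigenvalue.*

A negative eigenvalue is the known condition for linear modulational instability (MI) [20]. Theorem 2 shows that it also suffices for a complete nonlinear RW event, without any integrability assumption on $g$.

No pair of components needs to be immiscible. If three components are pairwise miscible and $\det g<0$, then Eq. (10) can be met with two positive weights (see Methods). Every such mixture supports vector RWs of all orders.

**Vector PSs at finite fraction.** Now take a single majority component, labeled $0$. Let $n_*$ be the total background density and $f$ the total minority fraction. Assume Eq. (10), and define

$$
\kappa^2=\lambda n_*f(1-f),\qquad \xi=(1-2f)\kappa x,\qquad\tau=(1-2f)\kappa^2t,\qquad Y=4(\xi^2+\tau^2),
$$

$$
\begin{aligned}
\zeta_0&=\sqrt{1-f}\;\frac{1-4f+Y+8if\tau}{D},\qquad
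\zeta_1=\sqrt f\;\frac{3-4f-Y+8i(1-f)\tau}{D},\\
D&=\sqrt{(1+Y)^2-64f(1-f)\xi^2}.
\end{aligned} \tag{11}
$$

One has $|\zeta_0|^2+|\zeta_1|^2=1$. Since $16\xi^2\le(1+Y)^2$, one also has $D\ge|1-2f|(1+Y)$.

**Theorem 3.** *Let $G=\delta\,g_{00}G'$ and $q_m=1+\delta\,b'_m$, with $G'$ and $b'$ fixed, and assume Eq. (10). Fix $T>0$ and $f\in(0,1)$ with $f\ne\frac12$. For all small $\delta>0$, Eq. (1) has a solution*

$$
\Psi_0=\sqrt{n_*}\,e^{i\theta-i\omega_0t}[\zeta_0+O(\delta)],\qquad
\Psi_m=\sqrt{n_*}\,e^{i\theta-i\omega_mt}[\sqrt{c_m}\,\zeta_1+O(\delta)],
$$

*uniformly for $x\in\mathbb R$ and $|\tau|\le T$. The $\omega_j$ are real constants, and the real phase $\theta(x,t)$ is common to all components.*

The scalar profile (11) is a magnetic RW of the kind studied in Ref. [14]. The new content of Theorem 3 is that the full multicomponent system follows it, with a controlled error, even where the majority is completely depleted.

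As $f\to0$, Eq. (11) becomes the usual PS. At finite $f$ the minority amplitude at the center is $|3-4f|$ times its background, and nowhere does it exceed $f^{-1/2}$ times the background. The minority profile therefore passes the RW threshold of two exactly when $f<1/4$. For $f>1/4$ the peak at $\tau=0$ splits into two maxima, located at the majority nodes $4\xi^2=4f-1$.

**Rubidium mixtures.** The MI growth rate tests the reduction without any unknown constant. The table gives its maximum in units of $2\omega_\perp n\,a_0$, where $\omega_\perp$ is the transverse trap frequency, $n$ the total line density and $a_0$ the Bohr radius. The entries are roots of the quadratics and cubics of Supplementary Note 1, with the scattering lengths of Table I of Ref. [8].

| Setting of Ref. [8] | Fraction in each minority | Model of Ref. [8] | Eq. (5) | Full Eq. (1) |
|---|---|---|---|---|
| S1 | 10% | 0.1675 | 0.1623 | 0.1623 |
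| S2 | 15% | 0.670 | 0.461 | 0.462 |
| S3 | 10% | 0.2620 | 0.2294 | 0.2295 |
| S4 | 10% | 0.0317 | 0.0256 | 0.0256 |

For two populated minorities $m$ and $m'$, Eq. (10) gives

$$
(c_m,c_{m'})=\frac{(G_{m'm'}-G_{mm'},\;G_{mm}-G_{mm'})}{G_{mm}+G_{m'm'}-2G_{mm'}},\qquad
\lambda=\frac{-\det G}{G_{mm}+G_{m'm'}-2G_{mm'}} .
$$

Among the six settings of Ref. [8], all three quantities are positive only for S4. The weights there are $0.62$ for $|1,0\rangle$ and $0.38$ for $|2,-2\rangle$, and $-\lambda$ corresponds to a scattering length of $-0.17a_0$.

At $f=0.2$, the profile (11) has amplification $2.2$ and a peak minority density of $0.968\,n_*$. The ordinary PS would give $1.8\,n_*$, which implies a negative majority density. Each of the other five settings has a negative diagonal entry of $G$, so Theorem 2 applies to it with a single minority component populated.

## Conclusions

We have given a finite-population reduction of repulsive mixtures with a proved error bound. It yields a necessary and sufficient condition for RWs on a background at rest, and a vector PS that accounts for depletion of the majority.

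The estimates hold for any fixed number of nonlinear time units. Their constants grow with that number, and we have not evaluated them. Theorem 1 takes the reduced profile as given, while Theorems 2 and 3 supply it explicitly. The RWs constructed here start from prepared data, so we do not claim to describe the well-seeded twin peaks of Ref. [8]. Losses, harmonic confinement and transverse motion remain to be included. Losses may matter particularly for S4, whose weak attraction makes the dynamics slow.

## Methods

**A stability estimate.** All three theorems rest on one estimate. It adapts the relative energy method for Hamiltonian flows [21] to variables in which the stiff part of the energy is exactly quadratic.

Write $z=(r,u)$, $P=(z_x,v)$ and $Z=(z,P)$, and treat complex numbers as real pairs. For a density $h(x,t,Z)$ put $E_zh=h_z-\partial_xh_{z_x}$, so that $\frac12E_u$ is the variational derivative with respect to $u^*$. The Hamiltonian $\int[h+r\cdot\Gamma r/(2\varepsilon^2)]dx$ generates

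$$
r_t=-\partial_xh_v,\qquad v_t=-\partial_x(E_rh+\varepsilon^{-2}\Gamma r),\qquad iu_t=\tfrac12E_uh . \tag{12}
$$

Let $U^0=(0,v^0,w)$ be a reference for $U=(r,v,u)$, bounded together with all its derivatives. Assume the following.

- **(A)** For $|z-(0,w)|\le2\eta_1$, the density $h$ is a quadratic polynomial in $P$ with uniformly positive quadratic part. Its coefficients and all their derivatives in $(x,t,z)$ are bounded.
- **(B)** Along $U^0$ one has $h_v=0$. The functions $h_{vv}-K_\infty$, $h_{zv}$ and $\partial_xh_{z_xv}$ are localized, for some constant matrix $K_\infty$.
- **(C)** Along $U^0$, the force $F=-v^0_t-\partial_xE_rh$ is $s$ times a localized function, with $s\le1$. If $F=p_x$ with $p/s$ localized, put $\sigma=s\varepsilon^2$. Otherwise put $\sigma=s\varepsilon$.
- **(D)** Along $U^0$ one has $\|iw_t-\frac12E_uh\|_{H^1}\le d$.

**Proposition.** *There is $\tilde U=(\tilde r,\tilde v,w)$ with $\|\tilde r\|_{H^1}+\varepsilon\|\tilde v-v^0\|_2\le C\sigma$ and the following property. Let $U$ solve Eq. (12) from $t=-T$, with $U-\tilde U$ continuously differentiable in time in every Sobolev space. If $\varepsilon+d+X(-T)$ is small enough, then*

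$$
X(t)\le C[\sigma+d+X(-T)]
$$

*for as long as $U$ exists in $[-T,T]$.*

*Proof. Step 1: the emitted sound.* Multiply $F$ and $p$ by a smooth function of time that vanishes near $-T-1$ and equals one for $t\ge-T$. With zero data at $-T-1$, solve

$$
R_t+J_x=0,\qquad K_\infty^{-1}J_t+\varepsilon^{-2}\Gamma R_x=F . \tag{13}
$$

Rescale $R$ and $J$ by $K_\infty^{-1/2}$, and $F$ by $K_\infty^{1/2}$. Diagonalizing $K_\infty^{1/2}\Gamma K_\infty^{1/2}$ then splits Eq. (13) into scalar systems. Each has speed $c_s/\varepsilon$, with $c_s$ bounded above and below, and its solution is

$$
J\pm\frac{c_s}\varepsilon R=\mathcal T_\pm F:=\int_0^\infty F(x\mp c_st'/\varepsilon,\;t-t')\,dt' .
$$

A change of variables gives $\|\mathcal T_\pm F\|_\infty\le Cs\varepsilon$. Minkowski's inequality gives $\|\mathcal T_\pm F\|_2\le Cs$. The operators $\mathcal T_\pm$ commute with derivatives, and

$$
\partial_x\mathcal T_\pm F=\pm\frac{\varepsilon}{c_s}(F-\mathcal T_\pm F_t).
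$$

Hence, for every space-time derivative $\partial^\alpha$,

$$
\|\partial^\alpha J\|_\infty+\|\partial^\alpha J_x\|_2+\|\partial^\alpha R\|_2+\varepsilon\|\partial^\alpha J\|_2\le C_\alpha\sigma \tag{14}
$$

with $\sigma=s\varepsilon$. If $F=p_x$, the same identity applied to $p$ gives

$$
J=-\frac{\varepsilon}{2c_s}(\mathcal T_+-\mathcal T_-)p_t,\qquad R=\frac{\varepsilon^2}{c_s^2}\Big[p-\tfrac12(\mathcal T_++\mathcal T_-)p_t\Big].
$$

In that case Eq. (14) holds with $\sigma=s\varepsilon^2$.

*Step 2: the residual.* Put $\tilde r=R$. Define $\tilde v$ by requiring $h_v=J$ along $\tilde U$, which by (A) is a uniquely solvable linear equation. Then $\tilde U$ satisfies the first of Eqs. (12) exactly.

Let $[\cdot]$ denote the value along $\tilde U$ minus the value along $U^0$. By Eq. (13), the residuals in the equations for $v_t$ and $u_t$ are

$$
e_v=\partial_t(\tilde v-v^0-K_\infty^{-1}J)+\partial_x[E_rh],\qquad
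ie_u=\big(iw_t-\tfrac12E_uh\big)\big|_{U^0}-\tfrac12[E_uh].
$$

Taylor's formula gives

$$
\tilde v-v^0-K_\infty^{-1}J=L_1J+O(R,R_x),\qquad [E_zh]=L_2J+O(R,R_x,R_{xx},J_x,J\otimes J).
$$

Here $O(\cdots)$ is a linear combination of its arguments, with coefficients that are bounded together with their derivatives. The matrices $L_1$ and $L_2$, evaluated along $U^0$, are

$$
L_1=h_{vv}^{-1}-K_\infty^{-1},\qquad L_2=h_{zv}h_{vv}^{-1}-\partial_x(h_{z_xv}h_{vv}^{-1}).
$$

By (B) they lie in $L^2$, with all their derivatives. For the terms $L_iJ$ we use the $L^\infty$ bound in Eq. (14). For the quadratic term we use $\|J\otimes J\|_{H^1}\le C\sigma^2/\varepsilon\le C\sigma$. The other terms are bounded directly by Eq. (14). Thus

$$
\|e_v\|_2+\|e_u\|_{H^1}\le C(\sigma+d). \tag{15}
$$

The bounds claimed for $\tilde r$ and $\tilde v$ follow in the same way.

*Step 3: the relative energy.* Let $\Delta$ denote the value along $U$ minus the value along $\tilde U$. For a function $B(Z)$ put ${\rm rel}\,B=\Delta B-B_Z(\tilde Z)\cdot\Delta Z$. Suppose for now that $\|\Delta z\|_\infty\le\eta_1$. Because $h$ is quadratic in $P$, the following bounds need no pointwise control of $\Delta P$:

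$$
\begin{gathered}
{\rm rel}\,h\ge C^{-1}|\Delta P|^2-C|\Delta z|^2,\qquad |{\rm rel}\,h|+|{\rm rel}\,h_t|+|{\rm rel}\,h_Z|\le C|\Delta Z|^2,\\
|\Delta h_P|\le C|\Delta Z|,\qquad|\Delta h_z|\le C(|\Delta Z|+|\Delta P|^2).
\end{gathered} \tag{16}
$$

For a large constant $C_1$ and small $\varepsilon$, the quantity

$$
\mathcal E=\int\Big({\rm rel}\,h+\frac{\Delta r\cdot\Gamma\Delta r}{2\varepsilon^2}+C_1|\Delta u|^2\Big)dx
$$

is therefore comparable to $X^2$, uniformly in $\varepsilon$.

Put $A_r=\Delta E_rh+\varepsilon^{-2}\Gamma\Delta r$, $A_v=\Delta h_v$ and $A_u=\Delta E_uh$. The differences obey

$$
\Delta r_t=-\partial_xA_v,\qquad\Delta v_t=-\partial_xA_r-e_v,\qquad\Delta u_t=-\tfrac i2A_u-e_u .
$$

The chain rule gives

$$
\partial_t({\rm rel}\,h)={\rm rel}\,h_t+({\rm rel}\,h_Z)\cdot\tilde Z_t+\Delta h_Z\cdot\Delta Z_t .
$$

By Eq. (16), the first two terms integrate to at most $CX^2$. The third, together with the derivative of the stiff term in $\mathcal E$, integrates to

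$$
\int(A_r\cdot\Delta r_t+A_v\cdot\Delta v_t+A_u\cdot\Delta u_t)\,dx=-\int(A_v\cdot e_v+A_u\cdot e_u)\,dx .
$$

Here we used $\int\partial_x(A_r\cdot A_v)dx=0$ and $A_u\cdot iA_u=0$. Every term containing $\varepsilon^{-2}$ has canceled.

Since $A_u=\Delta h_u-\partial_x\Delta h_{u_x}$, one integration by parts and Eqs. (15) and (16) bound the last integral by $C(\sigma+d)(X+X^2)$. The same integration by parts gives

$$
\frac d{dt}\|\Delta u\|_2^2=-\int\Delta u\cdot(iA_u+2e_u)\,dx\le CX^2+C(\sigma+d)X .
$$

Altogether $\dot{\mathcal E}\le C[\mathcal E+(\sigma+d)^2]$, and Grönwall's inequality gives the bound on $X$. Finally, $\|\Delta z\|_\infty\le CX$. For small $\varepsilon+d+X(-T)$ this stays below $\eta_1/2$, so the provisional assumption persists by continuity. ∎

*Existence of the solution.* In each application, remove from $\Psi_j$ its constant rotation rate at spatial infinity. The difference $\Psi(t)-\Psi(-T)$ then solves a semilinear Schrödinger equation whose source lies in every Sobolev space. The usual contraction argument gives a smooth solution, which continues as long as $\|\Psi\|_\infty$ is bounded. The reference rotates at the same rates at infinity, so $U-\tilde U$ has the required regularity. The Proposition keeps $\Psi$ bounded and inside the region where the coordinates are valid. The solution therefore reaches $t=T$.

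**Proof of Theorem 1.** Insert Eq. (4) into the Lagrangian of Eq. (1), and divide by the minority density scale. Up to a total derivative, the terms with time derivatives become $-r\cdot\theta_t+{\rm Re}(iu^\dagger u_t)$.

Expand the interaction energy about the densities $(n_*\varphi^2,0)$, and apply Eq. (3) to the quadratic part. The linear minority terms give $W\cdot y$. By the stationary equation, the linear majority terms are $\varphi_a''\rho_a/(2\varphi_a)$. They combine with the quantum pressure through

$$
\tfrac12(\partial_x\sqrt{\rho_a})^2+\frac{\varphi_a''\rho_a}{2\varphi_a}=\frac{\varphi_a^4}{8\rho_a}\Big(\partial_x\frac{\rho_a}{\varphi_a^2}\Big)^2+\partial_x\frac{\varphi_a'\rho_a}{2\varphi_a}.
$$

Hence Eq. (1) takes exactly the form (12), with

$$
h=\tfrac12\sum_m|\partial_xu_m+is(q^Tv)_mu_m|^2+W\cdot y+\tfrac12y\cdot\hat Gy
+\sum_a\Big\{\tfrac12\rho_av_a^2+\frac{\varphi_a^4}{8\rho_a}\Big[\partial_x\frac{(r-sqy)_a}{\varphi_a^2}\Big]^2\Big\}. \tag{17}
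$$

We now check the four hypotheses.

(A) The quadratic part in $P$ is a sum of squares of variables obtained from $(v,u_x,r_x)$ by a triangular map. This map and its inverse are bounded uniformly for $s\le1$.

(B) One has $h_v=Kv+sqj$, which vanishes at $v^0=-sK^{-1}qj$. The matrix $h_{vv}=K$ differs from a constant by a localized function. The functions $h_{zv}$ and $\partial_xh_{z_xv}$ are linear in $v^0$ and $w_x$, so they are localized.

(C) Along $U^0$, each term of $E_rh$ contains $v^0$ or $s\,\partial_x(qy/\varphi^2)$, so $F/s$ is localized. In the even case $v^0$ is odd, and it decays one power faster than localization requires. Then $p=-E_rh-\int_{-\infty}^xv_t^0\,dx'$ is $s$ times a localized function, and $F=p_x$.

(D) At $r=0$ and $v=v^0$, Eq. (17) is the density of $H_{\rm red}$. Since $h_v=0$ there, $\frac12E_uh=\delta H_{\rm red}/\delta w^*$.

The Proposition now gives Eq. (7). ∎

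**Proof of Theorem 2.** *Locking produces RWs.* Take $\varphi_a=1$, $\gamma=\lambda$, $n_{\mathcal I}=fn_*$ and $w_m=\sqrt{c_m}\,\psi_\nu$.

The function $N_\nu/D_\nu$ is smooth and even in $1/x$ near $1/x=0$, and it vanishes there. It is therefore localized, and $w$ is admissible for small $f$. By Eq. (10), $w$ solves Eq. (5) without the two terms proportional to $f$. Hence $d=O(f)$.

At fixed $g$, the ratio $\varepsilon/s$ is constant. Start from $U=\tilde U$ at $t=-T$. The Proposition gives, uniformly for $|t|\le T$,

$$
\|u-w\|_{H^1}+\|v\|_2+\|r_x\|_2+s^{-1}\|r\|_2\to0\qquad\text{as } f\to0 .
$$

This proves the second inequality in Eq. (9) for small $f$. Inserting Eq. (4) into Eq. (8) also gives

$$
\mathcal Q(\ell^2t)\to\int\big[|\partial_x\psi_\nu|^2+(|c|^2+|qc|^2)(|\psi_\nu|^2-1)^2\big]dx .
$$

By the degree properties, $N_\nu/D_\nu$ and its $x$ derivative are $O((1+|x|+|t|)^{-1})$. The integral is thus $O(1/|t|)$. Choosing first $T$ large and then $f$ small proves Eq. (9).

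*A negative eigenvalue produces locking.* It suffices to find a majority set for which $c\cdot Gc<0$ for some $c\ge0$. A minimizer of $c\cdot Gc$ on the simplex then satisfies Eq. (10), by the Lagrange multiplier rule on its support.

Choose a maximal set ${\rm M}$ on which $g$ is positive definite. It is nonempty because $g_{jj}>0$. Maximality gives $G_{mm}\le0$ for all $m$, and Eq. (3) shows that $G\ne0$. If some $G_{mm}<0$, we are done. Otherwise the diagonal vanishes and some $G_{mm'}\ne0$. If this entry is negative, we are again done.

Suppose then that $G_{mm'}>0$. Let $\chi$ have entries $\chi_a=-q_{am}$ on ${\rm M}$, $\chi_m=1$, and zero elsewhere. Then $g\chi$ vanishes on ${\rm M}\cup\{m\}$, and $(g\chi)_{m'}=G_{mm'}$. Since $0<g_{mm}=\sum_ag_{ma}q_{am}$ and $g_{ma}\ge0$, some $\chi_a$ is negative.

On ${\rm M}\cup\{m\}$ the matrix $g$ is positive semidefinite, with kernel spanned by $\chi$. It is therefore positive definite on the set obtained from ${\rm M}$ by replacing $a$ with $m$. For this new majority set, column $a$ of the effective matrix consists of the minority entries of $g\chi/\chi_a$. Thus

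$$
G^{\rm new}_{aa}=0,\qquad G^{\rm new}_{am'}=G_{mm'}/\chi_a<0 .
$$

Taking $c_a=1$ and a small $c_{m'}>0$ gives a negative value of the quadratic form.

*Without a negative eigenvalue there is no RW.* The integral

$$
\int\big[|\Psi_x|^2+(n-\bar n)\cdot g(n-\bar n)\big]dx
$$

is conserved, and both of its terms are now nonnegative. The first inequality in Eq. (9) therefore implies, at all times,

$$
\frac{\ell}{n_{\mathcal I}}\int|\Psi_x|^2dx\le\max(1,\|g\|/\lambda)\,\eta .
$$

Choose $x_1>0$ with $|\psi_\nu(x_1,0)|\le2$, and recall that $|\psi_\nu(0,0)|\ge3$. At $t=0$, the second inequality in Eq. (9) and the Cauchy–Schwarz inequality bound the left side from below by $c_m(1-2\eta)^2/x_1$. This is a contradiction for small $\eta$. ∎

*Pairwise miscible triples.* Assume $g_{jl}^2<g_{jj}g_{ll}$ for $j\ne l$, and $\det g<0$. A positive diagonal rescaling does not affect the signs below, so take $g_{jj}=1$. Label the components so that $g_{12}$ is the smallest off-diagonal entry, and let component 3 be the majority. Then $G_{11},G_{22}>0$ and $\det G<0$.

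By the labeling, $G_{12}=g_{12}-g_{13}g_{23}$ is at most both $1-g_{13}$ and $1-g_{23}$. If it were nonnegative, we would have $G_{12}^2\le(1-g_{13}^2)(1-g_{23}^2)=G_{11}G_{22}$, which is false. So $G_{12}<0$. The minimum of $c\cdot Gc$ on the simplex is then negative, and it is attained with both weights positive.

**Proof of Theorem 3.** The majority can now vanish, so we use a frame that moves with the wave.

Choose units with $n_*=\kappa=1$. The majority coupling becomes $\varepsilon^{-2}$, with $\varepsilon^2$ proportional to $\delta$, and $q=1+\varepsilon^2b$ with $b$ fixed. The effective matrix becomes a fixed $\hat G$, with $(\hat Gc)_m=-1/[f(1-f)]$ on the support of $c$.

Remove the background rotation rates $\omega=g\bar n$, where $\bar n=(1-f,fc)$. Put $r=|\Psi|^2-1$ and $\hat y_m=n_m-fc_m$. By Eq. (3), the interaction energy density is $r^2/(2\varepsilon^2)+h_{\rm int}$, where

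$$
h_{\rm int}=r\,b\cdot\hat y+\tfrac12\varepsilon^2(b\cdot\hat y)^2+\tfrac12\hat y\cdot\hat G\hat y .
$$

Supplementary Note 2 shows that, for a real function $\Pi$,

$$
\begin{gathered}
\zeta_0^*\partial_x\zeta_0+\zeta_1^*\partial_x\zeta_1=0,\qquad (i\partial_t+\tfrac12\partial_x^2)\zeta_0=\Pi\zeta_0,\\
(i\partial_t+\tfrac12\partial_x^2)\zeta_1=\Big[\Pi-\frac{|\zeta_1|^2-f}{f(1-f)}\Big]\zeta_1 .
\end{gathered} \tag{18}
$$

Let $\mathcal U$ be a unitary matrix whose first two columns are $\mathcal Z=(\zeta_0,\sqrt c\,\zeta_1)$ and $(-\zeta_1^*,\sqrt c\,\zeta_0^*)$, and whose other columns are constant. By Eq. (11), $\mathcal U$ differs from a constant matrix by a localized one. Write

$$
\Psi=e^{i\theta}\,\mathcal U\,\Xi,\qquad\Xi=\big(\sqrt{1+r-|u|^2},\,u\big),\qquad v=\theta_x .
$$

Substitution into the Lagrangian again gives Eq. (12), now with $\Gamma=1$ and

$$
h=\tfrac12|\Xi_x+iv\Xi+\mathcal U^\dagger\mathcal U_x\Xi|^2-i\,\Xi^\dagger\mathcal U^\dagger\mathcal U_t\,\Xi+h_{\rm int}.
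$$

Take $U^0=0$ and $s=1$, and check the hypotheses.

(A) The quadratic part in $P$ is $\frac12|\Xi_x+iv\Xi|^2$, which is uniformly positive near $z=0$.

(B) One has

$$
h_v=(1+r)v+{\rm Im}(u^\dagger u_x+\Xi^\dagger\mathcal U^\dagger\mathcal U_x\Xi).
$$

This vanishes along $U^0$ by the first of Eqs. (18). There $h_{vv}=1$, $h_{z_xv}=0$, and $h_{zv}$ is linear in $\mathcal U_x$.

(C) Along $U^0$, each term of $p=-E_rh$ contains $\hat y$ or a derivative of $\mathcal U$. So $p$ is localized and $\sigma=\varepsilon^2$.

(D) Along $U^0$, the vector $\frac12E_uh$ consists of the components orthogonal to $\mathcal Z$ of

$$
\big[-i\partial_t-\tfrac12\partial_x^2+{\rm diag}(\partial h_{\rm int}/\partial n_j)\big]\mathcal Z .
$$

By Eqs. (10) and (18), this expression is parallel to $\mathcal Z$, apart from the minority entries $\varepsilon^2(b\cdot\hat y)b_m\mathcal Z_m$. Hence $d\le C\varepsilon^2$.

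Starting from $U=\tilde U$, the Proposition gives $\|u\|_\infty+\|r\|_\infty\le C\varepsilon^2$ on any fixed time interval. Therefore $\Psi=e^{i\theta}[\mathcal Z+O(\delta)]$. ∎

## Supplementary Note 1: MI growth rates

Linearize about a uniform state at rest, in the units of Eq. (1). In each of the three models, the quadratic energy density for density perturbations $n'$ and phase perturbations $\phi$ has the form

$$
\tfrac18n'_x\cdot\mathcal Mn'_x+\tfrac12\phi_x\cdot\mathcal M^{-1}\phi_x+\tfrac12n'\cdot\mathcal Gn' .
$$

The matrices are as follows.

- For Eq. (1), $\mathcal M={\rm diag}(1/\bar n_j)$ and $\mathcal G=g$.
- For the model of Ref. [8], $\mathcal M={\rm diag}(1/\bar n_m)$ and $\mathcal G=G$.
- For Eq. (5), $\mathcal M={\rm diag}(1/\bar n_m)+q^T{\rm diag}(1/\bar n_a)\,q$ and $\mathcal G=G$. The phase term takes the stated form by the Woodbury identity.

A mode with free-particle energy $e$ has $\omega^2=e(e+2\Lambda)$, where $\det(\mathcal G-\Lambda\mathcal M)=0$. When the smallest root is negative, the maximal growth rate is $-\Lambda_{\min}$. The table uses $g_{jl}=2\omega_\perp a_{jl}$.

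## Supplementary Note 2: The finite-fraction profile

We derive Eq. (18) from the known gauge equivalence between the NLS and easy-axis Landau–Lifshitz equations [13,22]. For real $\beta$, the focusing NLS equation is the compatibility condition of

$$
\Phi_x=\begin{pmatrix}-\beta&\psi\\-\psi^*&\beta\end{pmatrix}\Phi,\qquad
\Phi_t=i\begin{pmatrix}\beta^2+\frac12|\psi|^2&\frac12\psi_x-\beta\psi\\ \frac12\psi_x^*+\beta\psi^*&-\beta^2-\frac12|\psi|^2\end{pmatrix}\Phi . \tag{S1}
$$

For a nonzero solution put

$$
z_1=\Phi_1/|\Phi|,\qquad z_0=\Phi_2^*/|\Phi|,\qquad S=|z_0|^2-|z_1|^2,\qquad \Omega=\psi z_0^*z_1^* .
$$

Equation (S1) gives $\partial_x\ln|\Phi|=\beta S$ and $\partial_t\ln|\Phi|=2\beta\,{\rm Im}\,\Omega$. Consequently

$$
\partial_xz_1=-\beta(1+S)z_1+\psi z_0^*,\qquad\partial_xz_0=\beta(1-S)z_0-\psi z_1^*,\qquad S_x=2\beta(1-S^2)-4\,{\rm Re}\,\Omega .
$$

In particular $z_0^*\partial_xz_0+z_1^*\partial_xz_1=0$. Differentiate once more, and use $(1-S)\psi z_0^*=2\Omega z_1$ and $(1+S)\psi z_1^*=2\Omega z_0$. This gives

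$$
(i\partial_t+\tfrac12\partial_x^2)z_{1,0}=\big[\tfrac12\beta^2(1-S^2)-\beta S_x-|\psi|^2\pm\beta^2S\big]z_{1,0}, \tag{S2}
$$

with the upper sign for $z_1$.

Now set $\beta=1/(2\sqrt{f(1-f)})$, $\alpha=(1-2f)\beta$ and $\mathcal R={\rm diag}(e^{it/2},e^{-it/2})$. For $\psi=e^{it}$, the vectors

$$
\Phi=e^{\alpha x-i\alpha\beta t}\,\mathcal R\begin{pmatrix}\sqrt f\\ \sqrt{1-f}\end{pmatrix},\qquad
\chi=\mathcal R\begin{pmatrix}2x-2it-1\\2x-2it+1\end{pmatrix}
$$

solve Eq. (S1) with parameters $\beta$ and $1$, respectively.

Put $\Sigma=2\chi\chi^\dagger/|\chi|^2-\mathbb 1$. The Darboux theorem [23] states that $(\beta-\Sigma)\Phi$ solves Eq. (S1) with $\psi$ replaced by $\psi-2\Sigma_{12}$. Omitting the factor $e^{\alpha x-i\alpha\beta t}\mathcal R/(1+4x^2+4t^2)$, its two components are

$$
\begin{aligned}
&-\alpha\sqrt f\,(1+4x^2+4t^2)+4\sqrt f\,x+2\sqrt{1-f}\,(1+2it),\\
&\alpha\sqrt{1-f}\,(1+4x^2+4t^2)-4\sqrt{1-f}\,x+2\sqrt f\,(1-2it).
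\end{aligned}
$$

After the shift $x\to x+1/(2\alpha)$, they equal $\alpha(1-2f)^{-2}D\zeta_1$ and $\alpha(1-2f)^{-2}D\zeta_0^*$. Up to a common sign, therefore, $z_{1,0}=\zeta_{1,0}\,e^{i(1/2\mp\alpha\beta)t}$. By Eq. (S2), the real potentials acting on $\zeta_1$ and $\zeta_0$ differ by

$$
2\beta^2S-2\alpha\beta=-4\beta^2(|\zeta_1|^2-f).
$$

Since $4\beta^2=1/[f(1-f)]$, this proves Eq. (18).

## References

1. D. H. Peregrine, J. Austral. Math. Soc. B **25**, 16 (1983).
2. N. Akhmediev, A. Ankiewicz and J. M. Soto-Crespo, Phys. Rev. E **80**, 026601 (2009).
3. Y. Ohta and J. Yang, Proc. R. Soc. A **468**, 1716 (2012); arXiv:1110.5873.
4. L. Wang, C. Yang, J. Wang and J. He, Phys. Lett. A **381**, 1714 (2017); D. Bilman, L. Ling and P. D. Miller, Duke Math. J. **169**, 671 (2020).
5. Z. Dutton and C. W. Clark, Phys. Rev. A **71**, 063618 (2005).
6. B. Bakkali-Hassani *et al.*, Phys. Rev. Lett. **127**, 023603 (2021).
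7. A. Romero-Ros *et al.*, Phys. Rev. Lett. **132**, 033402 (2024).
8. G. A. Bougas, G. C. Katsimiga, S. Mossman, P. Engels, P. G. Kevrekidis and S. I. Mistakidis, arXiv:2510.24917.
9. A. Chabchoub *et al.*, arXiv:2603.25908.
10. B. Bakkali-Hassani *et al.*, New J. Phys. **25**, 013007 (2023); arXiv:2207.06939.
11. C. Qu, L. P. Pitaevskii and S. Stringari, Phys. Rev. Lett. **116**, 160402 (2016).
12. T. Congy, A. M. Kamchatnov and N. Pavloff, SciPost Phys. **1**, 006 (2016).
13. G. Brochier *et al.*, arXiv:2603.09357.
14. F. Zhao *et al.*, arXiv:1108.3252; Z.-D. Li *et al.*, Phys. Rev. E **94**, 042220 (2016); see also arXiv:1701.04903.
15. F. Baronio *et al.*, Phys. Rev. Lett. **109**, 044102 (2012) and **113**, 034101 (2014); Y.-H. Qin, L. Ling and L.-C. Zhao, arXiv:2212.07734.
16. Yu. V. Bludov, V. V. Konotop and N. Akhmediev, Eur. Phys. J. Spec. Top. **185**, 169 (2010).
17. S. H. Schochet and M. I. Weinstein, Commun. Math. Phys. **106**, 569 (1986).
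18. A. de Laire and P. Gravejat, Rev. Mat. Iberoam. **37**, 95 (2021).
19. T.-C. Lin and P. Zhang, Commun. Math. Phys. **266**, 547 (2006).
20. D. C. Roberts and M. Ueda, Phys. Rev. A **73**, 053611 (2006).
21. C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979); J. Giesselmann, C. Lattanzio and A. E. Tzavaras, *ibid.* **223**, 1427 (2017).
22. K. Nakamura and T. Sasada, J. Phys. C **15**, L915 (1982); A. Kundu and O. Pashaev, *ibid.* **16**, L585 (1983).
23. V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).
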